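\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
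\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The largest eigenvalues of the signal-plus-noise model\\ across the whole phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a deterministic matrix of bounded rank, let $\Sigma$ be an anisotropic noise covariance, and let $X$ have independent entries. We find the asymptotic joint law of any fixed number of the largest singular values of $S+\Sigma^{1/2}X$ when the two dimensions are comparable. Nothing is assumed about the strengths, spacings or directions of the signals, and the noise needs only four moments. Spikes that exceed the threshold by much more than $N^{-1/3}$ produce clusters of outliers, which behave as the eigenvalues of explicit small random matrices. Spikes within $O(N^{-1/3})$ of the threshold produce the Bloemendal--Vir\'ag law, whatever the noise distribution and the signal directions. The outliers are asymptotically independent of the eigenvalues at the edge.
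\end{abstract}

\section{Introduction}

Data that consist of a few fixed patterns buried in correlated noise are often modelled by an $M\times N$ matrix
\begin{equation}\label{model}
\tilde Y=S+\Sigma^{1/2}X .
\end{equation}
The signal $S$ is deterministic and has low rank, $\Sigma$ is positive semidefinite, and $X=[x_{i\mu}]$ has independent centered entries of variance $1/N$. Matrix denoising has this form, and so does a mixture model once the labels are fixed. Spectral methods for these problems use the largest eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\tilde Y\tilde Y^\top$. For $M\asymp N$ these are governed by the largest eigenvalues $\ts_k$, the \emph{spikes}, of
\[
\tilde\Sigma=\E\,\tilde Y\tilde Y^\top=\Sigma+SS^\top .
\]
The eigenvalue $\lambda_k$ leaves the bulk when $\ts_k$ exceeds a threshold $\sigma_+$.

Lin, Pan, Zhao and Zhou \cite{LPZZ} obtained the joint fluctuations of the outliers and showed that they can depend on the whole law of the noise. Their theorem needs the spikes to be bounded, at distance of order one from $\sigma_+$, and at distance of order one from each other. It also needs all moments of the noise. They expected distance $\gg N^{-1/3}$ from the threshold to suffice, and they left overlapping outliers open. We remove all four restrictions. We also treat the critical window $\ts_k-\sigma_+=O(N^{-1/3})$, where the limit is of a different kind.

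\subsection{Related works}

The phase transition was discovered by Baik, Ben Arous and P\'ech\'e \cite{BBP} for complex Gaussian samples from a spiked population. For the outliers of such models, central limit theorems were proved in \cite{BY,JB}. Weak and multiple spikes over a white bulk are treated in \cite{BDWW}, diverging spikes in \cite{CHP}, and separable covariances in \cite{WQ}. For deformed Wigner matrices, nonuniversality of the outliers was found in \cite{CDF}. Knowles and Yin \cite{KY14} described overlapping and near-critical Wigner outliers by eigenvalues of small random matrices, and our description of clusters is modelled on theirs.

Less is known in the critical window. El Karoui \cite{ElK} extended the complex Gaussian result to general populations. Bloemendal and Vir\'ag \cite{BV1,BV2} found the real limit laws for Gaussian matrices with a white bulk. F\'eral and P\'ech\'e \cite{FP} proved universality for diagonal spikes over a white bulk, with symmetric light-tailed entries. Bykhovskaya, Gorin and Sodin \cite{BGS} introduced the Airy--Green function, and used it to describe a critical spike in several rotationally invariant models. We use a matrix version of their function. Critical eigenvectors are studied in \cite{BWZ}.

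For the model \eqref{model}, outlier locations were found in \cite{BGN,Ding}, and for growing rank in \cite{Shm}. Singular vectors were studied in \cite{BDW}, and Tracy--Widom fluctuations at regular edges in \cite{HHB}. We know of no earlier result on the critical law for non-Gaussian noise with arbitrary deterministic spike directions, even when $\Sigma=I$ or $S=0$.

\subsection{Overview of results}

Theorem \ref{thm-main} is a single statement that covers the following regimes, which may occur together.
\begin{itemize}
\item If $\ts_k-\sigma_+\lesssim N^{-1/3}$, then $\lambda_k$ stays at the edge. The limit is the Bloemendal--Vir\'ag law, or the Tracy--Widom law when no spike is critical.
\item If $N^{-1/3}\ll\ts_k-\sigma_+\ll1$, a cluster of outliers behaves as the spectrum of a diagonal matrix plus a GOE matrix. This law is universal.
\item If $\ts_k-\sigma_+\asymp1$, the small matrix contains a linear form in $X$ and a Gaussian part correlated with it. For separated spikes this is the theorem of \cite{LPZZ}.
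\item If $\ts_k\to\infty$, at any speed, only the linear form survives.
\end{itemize}
We keep the standing assumptions of \cite{LPZZ} that the rank is bounded, that $M\asymp N$, and that the edge of the bulk is regular. We do not prove a rate of convergence.

The proof splits $\tilde Y$ along the eigenvectors of $\tilde\Sigma$ rather than into signal and noise. This reduces all regimes to one small matrix function $F(z)$, whose deterministic approximation is scalar. We compare $F$ with its Gaussian counterpart on all scales at once. The comparison uses the Bernoulli interpolation of \cite{KY17}, tilted by the nonuniversal linear form that was isolated in \cite{BDW,LPZZ}. Large entries are handled by resampling, as in \cite{LY,DY,Yang}. In the Gaussian case we need a local law without the usual loss of $N^\varepsilon$, and we obtain it by adapting the loop equation argument of \cite{BMP}.

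Section \ref{sec-main} states the results and Section \ref{sec-app} gives an application. Section \ref{sec-proof} derives the main theorem from four propositions, which are proved in the Supplementary Material that follows it.

\begin{notation}
All quantities may depend on $N$. The letters $C,c$ denote positive constants. Indices $i\le M$ label rows and $\mu\le N$ label columns. For a symmetric matrix $W$, $n_-(W)$ is the number of negative eigenvalues. The nuclear norm is the sum of the singular values. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(N^{-L})$ for every $L$. We write $U\prec V$ or $U=O_\prec(V)$ if, for every $\varepsilon'>0$, $|U|\le N^{\varepsilon'}V$ w.h.p., uniformly in the parameters at hand. When we take expectations of such bounds, the variables have polynomially bounded moments, so the exceptional events are negligible.
\end{notation}

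\section{Main results}\label{sec-main}

\subsection{Assumptions}

Fix $\tau>0$ and positive integers $K$ and $r$. Put $\xi_{i\mu}=\sqrt Nx_{i\mu}$, and let $\kappa_3^{i\mu},\kappa_4^{i\mu}$ be its third and fourth cumulants.

\begin{assumption}\label{A1}
The $\xi_{i\mu}$ are real and independent, with mean $0$ and variance $1$, and
\[
\lim_{t\to\infty}\ \sup_{N,i,\mu}\E\big[\xi_{i\mu}^4\mathbf 1(|\xi_{i\mu}|>t)\big]=0 .
\]
\end{assumption}

For entries with a common law that does not depend on $N$, this says that the fourth moment is finite. The fourth cumulant appears in the limit, so this requirement cannot be dropped.

\begin{assumption}\label{A2}
$\tau\le M/N\le\tau^{-1}$, $\|\Sigma\|\le\tau^{-1}$ and $\operatorname{rank}S\le K$.
\end{assumption}

Let $\ts_1\ge\dots\ge\ts_M$ be the eigenvalues of $\tilde\Sigma$, with orthonormal eigenvectors $\bpsi_j$. We regard the first $r$ as spikes and the others as the bulk. Set
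\[
f(w)=-\frac1w+\frac1N\sum_{j>r}\frac{\ts_j}{1+w\ts_j}.
\]
For $z\in\mathbb C_+$ let $m(z)$ be the unique solution of $f(m)=z$ in $\mathbb C_+$. It is the Stieltjes transform of a probability measure $\varrho$. The function $f$ is strictly convex on $(-1/\ts_{r+1},0)$ and has one critical point $w_+$ there. Define
\[
\sigma_+=-1/w_+,\qquad \lambda_+=f(w_+),\qquad \gamma=\big(f''(w_+)/2\big)^{1/3}.
\]
The point $\lambda_+$ is the right end of the support of $\varrho$, and $m$ extends analytically off $[0,\lambda_+]$.

\begin{assumption}\label{A3}
At least $\tau M$ of the $\ts_j$ exceed $\tau$, and $\ts_{r+1}\le\min\{\tau^{-1},\sigma_+-\tau\}$.
\end{assumption}

If $\Sigma$ itself has a regular edge, as in \cite{LPZZ}, then Assumption \ref{A3} holds with $r=K$ for every $S$, by interlacing. The assumption also allows spikes in $\Sigma$, and it allows $S=0$.

For $k\le r$ put $\omega_k=\gamma N^{1/3}(\sigma_+^{-1}-\ts_k^{-1})$. For $\sigma>\sigma_+$ put $\theta(\sigma)=f(-1/\sigma)$, so that
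\[
\theta'(\sigma)=1-\frac1N\sum_{j>r}\frac{\ts_j^2}{(\sigma-\ts_j)^2}\asymp\min\{1,\sigma-\sigma_+\}.
\]
When $\ts_k>\sigma_+$ we write
\[
\theta_k=\theta(\ts_k),\qquad \theta_k'=\theta'(\ts_k),\qquad \eta_k=(\ts_k\theta_k'/N)^{1/2},\qquad \ell_k=\eta_k/\theta_k' .
\]
Here $\eta_k$ will be the scale on which $\lambda_k$ fluctuates, and $\ell_k$ is the corresponding scale for $\ts_k$. The last assumption only fixes notation, since every sequence of models has a subsequence that satisfies it.

\begin{assumption}\label{A4}
For $k\le r$, $\omega_k$ and $\ts_k$ converge in $[-\infty,\infty]$. If $K_0$ is the number of $k$ with $\omega_k\to+\infty$, then $(\ts_l-\ts_k)/\ell_k$ converges in $[-\infty,\infty]$ for all $k,l\le K_0$.
\end{assumption}

\subsection{Asymptotic distribution of the largest eigenvalues}

For $k\le K_0$ we have $\ell_k\ll\ts_k-\sigma_+$, so $\theta'$ is constant up to a factor $1+o(1)$ within distance $O(\ell_k)$ of $\ts_k$. Hence the relation $|\ts_l-\ts_k|=O(\ell_k)$ partitions $\{1,\dots,K_0\}$ into intervals, which we call \emph{clusters}. For a cluster $\cC$, let $\sigma_\cC,\theta_\cC,\theta'_\cC,\eta_\cC,\ell_\cC$ be the values at its first index. We call $\cC$ \emph{bounded} or \emph{diverging} according to the limit of $\sigma_\cC$. Let $D_\cC$ be the diagonal matrix with entries
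\[
\lim(\ts_k-\sigma_\cC)/\ell_\cC=\lim(\theta_k-\theta_\cC)/\eta_\cC,\qquad k\in\cC .
\]

\begin{definition}[quantities for the outliers]\label{def-out}
For $k\le r$ let $\ba_k=\ts_k^{-1/2}\Sigma^{1/2}\bpsi_k$ and $\bv_k=\ts_k^{-1/2}S^\top\bpsi_k$, with entries $a_{ki}$ and $v_{k\mu}$. For $k,l\in\cC$ let
\begin{gather*}
\pi^\cC_i=\sum_{j>r}\frac{(\Sigma^{1/2}\bpsi_j)_i^2}{\sigma_\cC-\ts_j},\qquad
b^{kl}_{i\mu}=\sqrt N\eta_\cC(a_{ki}v_{l\mu}+a_{li}v_{k\mu}),\qquad
e^{kl}_{i\mu}=\eta_\cC(a_{ki}a_{li}+\pi_i^\cC v_{k\mu}v_{l\mu}),\\
\Theta_{kl}=\sum_{i\mu}b^{kl}_{i\mu}\xi_{i\mu},\qquad
\mathcal L_{kl}=\frac1N\sum_{i\mu}\kappa_3^{i\mu}\pi^\cC_ib^{kl}_{i\mu}.
\end{gather*}
Let $\mathsf a=(\ba_k^\top\ba_l)$, and write $(U\boxtimes V)_{kl,k'l'}=U_{kk'}V_{ll'}+U_{kl'}V_{lk'}$. For $k,l\in\cC$ and $k',l'\in\cC'$ let
\begin{gather*}
\mathcal V^{0}_{kl,k'l'}=\big[\sigma_\cC(1-\theta_\cC')\,I\boxtimes I+N\eta_\cC\eta_{\cC'}\,\mathsf a\boxtimes\mathsf a\big]_{kl,k'l'},\\
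\mathcal V_{kl,k'l'}=\mathcal V^0_{kl,k'l'}+\sum_{i\mu}\kappa_4^{i\mu}e^{kl}_{i\mu}e^{k'l'}_{i\mu},\qquad
\mathcal W_{kl,k'l'}=\sum_{i\mu}\kappa_3^{i\mu}e^{kl}_{i\mu}b^{k'l'}_{i\mu}.
\end{gather*}
\end{definition}

The matrices $b^{kl}$ have bounded nuclear norm, and $\mathcal L,\mathcal V,\mathcal W$ are bounded.

Next we describe the edge. Let $\fa_1>\fa_2>\cdots$ be the Airy$_1$ points, that is, the limit of the rescaled top eigenvalues $n^{2/3}(\mu_j-2)$ of an $n\times n$ GOE matrix. Let $K_1$ be the number of \emph{critical} indices, those for which $\omega_k$ has a finite limit. Let $\Omega$ be the diagonal matrix of these limits.

\begin{definition}[the limit at the edge]\label{def-edge}
Let $\bg_1,\bg_2,\dots$ be standard Gaussian vectors in $\R^{K_1}$, independent of each other and of the $\fa_j$. Put
\begin{equation}\label{airygreen}
\mathfrak s(\zeta)=\lim_{n\to\infty}\Big[\sqrt{\ii n}+\sum_j\Big(\frac1{\fa_j-\zeta}-\frac1{\fa_j-\ii n}\Big)\Big],\qquad
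\fA(\zeta)=\mathfrak s(\zeta)I+\sum_j\frac{\bg_j\bg_j^\top-I}{\fa_j-\zeta}.
\end{equation}
For real $t\notin\{\fa_j\}$ let $\mathfrak n(t)=\#\{j:\fa_j>t\}+n_-(\fA(t)-\Omega)$. Define $\mathfrak l_j=\sup\{t:\mathfrak n(t)\ge j\}$.
\end{definition}

We show in Section \ref{sec-gauss} that these limits exist and that the $\mathfrak l_j$ are finite, almost surely. If $K_1=0$ then $\mathfrak l_j=\fa_j$.

\begin{theorem}[fluctuation of the largest eigenvalues]\label{thm-main}
Suppose that Assumptions \ref{A1}--\ref{A4} hold. On an extension of the probability space there are random variables $\Phi_{kl}=\Phi_{lk}$, indexed by the pairs $k,l$ in a common cluster, with the following properties.
\begin{enumerate}
\item[(i)] For every cluster $\cC$, the vector $\big((\lambda_k-\theta_\cC)/\eta_\cC\big)_{k\in\cC}$ differs by $\oP(1)$ from the vector of ordered eigenvalues of
\[
D_\cC+\big(\mathcal L_{kl}+\Theta_{kl}+\Phi_{kl}\big)_{k,l\in\cC}.
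\]
\item[(ii)] Let $\hat\lambda_j=\gamma^{-1}N^{2/3}(\lambda_{K_0+j}-\lambda_+)$. For bounded deterministic $s_{kl},t_{kl}$ put
\[
\Phi=\sum s_{kl}\Phi_{kl},\quad \Theta=\sum t_{kl}\Theta_{kl},\quad
\mathcal V=\sum s_{kl}s_{k'l'}\mathcal V_{kl,k'l'},\quad \mathcal W=\sum s_{kl}t_{k'l'}\mathcal W_{kl,k'l'}.
\]
Then, for every fixed $n$ and every bounded continuous $g:\R^n\to\R$,
\[
\E\big[\ee^{\ii(\Phi+\Theta)}g(\hat\lambda_1,\dots,\hat\lambda_n)\big]
=\exp\Big(-\frac{\mathcal V+2\mathcal W}2\Big)\,\E\ee^{\ii\Theta}\ \E g(\mathfrak l_1,\dots,\mathfrak l_n)+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[separated spikes]
Under the assumptions of \cite{LPZZ}, take $r=K$. Each spike treated there is a bounded cluster of size one. Multiplying (i) by $\sqrt N\eta_k$ gives their decomposition of $\sqrt N(\lambda_k-\theta_k)$, with the linear term $2\sqrt N\theta_k'\bpsi_k^\top\Sigma^{1/2}XS^\top\bpsi_k$. Their $\theta_k$ differs from ours by $O(N^{-1})$. Their vector $\tilde{\boldsymbol\pi}_k$ differs from $\pi^\cC$ by $O(1)$ in $\ell_1$, which changes $\mathcal L,\mathcal V,\mathcal W$ by $O(N^{-1/2})$. So Theorem \ref{thm-main} contains their main theorem.
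\end{remark}

\begin{remark}[weak and strong spikes]\label{rem-regimes}
If $\sigma_\cC-\sigma_+\to0$, then $\sqrt N\eta_\cC\to0$. The matrix in (i) is then asymptotically $D_\cC+\sqrt{\sigma_+}\,W$, where $W$ is a GOE matrix with covariance $I\boxtimes I$. If $\sigma_\cC\to\infty$ and $k,l\in\cC$, then $\|\ba_k\|^2$ and $\pi^\cC_i$ are $O(\sigma_\cC^{-1})$, and $1-\theta_\cC'=O(\sigma_\cC^{-2})$. Hence $\mathcal L_{kl}$, $\mathcal V_{kl,k'l'}$ and $\mathcal W_{kl,k'l'}$ tend to zero, and only $D_\cC+(\Theta_{kl})$ remains.
\end{remark}

\begin{remark}[the critical law]
The law of $(\mathfrak l_j)$ depends on $\Omega$ alone. Every $\Omega$ occurs for Gaussian $X$, $S=0$ and a finite-rank perturbation $\Sigma$ of the identity. So $(\mathfrak l_j)$ has the law found for that model in \cite{BV1,BV2}: the $-\mathfrak l_j$ are the eigenvalues of the multivariate stochastic Airy operator with $\beta=1$ and boundary parameter $-\Omega$.
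\end{remark}

\section{Detection of mean heterogeneity}\label{sec-app}

To test for the presence of at most $K_\star$ clusters in a centered mixture, \cite{LPZZ} proposed the statistic
\[
\mathrm{DS}=\frac{\lambda_1-\lambda_{K_\star}}{\lambda_{K_\star}-\lambda_{2K_\star-1}} .
\]
Theorem \ref{thm-main} locates the exact scale on which this test starts to work.

\begin{corollary}
Let Assumptions \ref{A1}--\ref{A4} hold with $r=K_\star-1\ge1$. If $\omega_1\to-\infty$, then $\mathrm{DS}$ converges in law to its null limit $(\fa_1-\fa_{K_\star})/(\fa_{K_\star}-\fa_{2K_\star-1})$. If $\omega_1\to+\infty$, then $\mathrm{DS}\to\infty$ in probability. Otherwise the numerator and denominator, multiplied by $\gamma^{-1}N^{2/3}$, converge jointly in law to $\mathfrak l_1-\mathfrak l_{K_\star}$ and $\mathfrak l_{K_\star}-\mathfrak l_{2K_\star-1}$.
\end{corollary}

\begin{proof}
The first and third claims are Theorem \ref{thm-main}(ii) with $K_0=0$. In the second case $1\le K_0<K_\star$. The denominator is then $\OP(N^{-2/3})$, while $\theta_1-\lambda_+\gg\eta_1\gg N^{-2/3}$.
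\end{proof}

\section{Proof of the main results}\label{sec-proof}

Throughout, $\delta=1/100$, $\varepsilon=\delta/22$ and $\phi=N^{-\delta}$.

\subsection{Local law}

Put $B=[\Sigma^{1/2},\,S]$ and $\cX=\left[\begin{smallmatrix}X\\ I_N\end{smallmatrix}\right]$. Then $\tilde Y=B\cX$ and $BB^\top=\tilde\Sigma$. The vectors
\[
\bx_k=(\ba_k,\bv_k)=\ts_k^{-1/2}B^\top\bpsi_k\in\R^{M+N},\qquad k\le r,
\]
are orthonormal. Define
\[
A=\sum_{j>r}B^\top\bpsi_j\bpsi_j^\top B,\qquad Q=\cX^\top A\cX,\qquad \by_k=\cX^\top\bx_k=X^\top\ba_k+\bv_k .
\]
The nonzero eigenvalues of $A$ are those among the $\ts_j$, $j>r$. Moreover $A\bx_k=\mathbf 0$ and
\begin{equation}\label{split}
\tilde Y^\top\tilde Y=Q+\sum_{k\le r}\ts_k\by_k\by_k^\top .
\end{equation}
Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $Q$. Put
\[
G=(Q-z)^{-1},\qquad \cR=\cX G\cX^\top,\qquad \Pi=m(I+mA)^{-1},\qquad F_{kl}(z)=\by_k^\top G\by_l=\bx_k^\top\cR\bx_l .
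\]
We write $z=E+\ii\eta$. With a large constant $C_0$, let
\[
\mathbb D=\{\lambda_+-N^{-1/2}\le E\le C_0,\ N^{-3/4}\le\eta\le1\},\qquad \Psi(z)=\sqrt{\frac{\im m}{N\eta}}+\frac1{N\eta}.
\]
On $\mathbb D$ we have the standard bounds $|m|\asymp1$, $\im m\gtrsim\eta$, and $|1+ms|\gtrsim1$ for $0\le s\le\ts_{r+1}$. In particular $\|\Pi\|\le C$ and $\Psi\lesssim N^{-1/8}$.

We quote the following from \cite[Theorems 3.14 and 3.16, Corollary 3.19]{KY17}. The Airy limit for Gaussian $X$ is due to \cite{LS}.

\begin{proposition}\label{prop-KY}
Suppose that every moment of the $\xi_{i\mu}$ is uniformly bounded. Let $T$ be a positive semidefinite matrix whose whole spectrum satisfies the conditions of Assumption \ref{A3} on the bulk. Let $m_T,\lambda_{+,T},\gamma_T,\Psi_T$ be defined from this spectrum, and let $G_T=(X^\top TX-z)^{-1}$. Then, uniformly in deterministic unit vectors $\bu,\bw$ and in $\lambda_{+,T}-c\le E\le C_0$, $N^{-3/4}\le\eta\le1$,
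\[
\bu^\top\big[\cX G_T\cX^\top-m_T(I+m_T\diag(T,0))^{-1}\big]\bw\prec\Psi_T,\qquad N^{-1}\tr G_T-m_T\prec(N\eta)^{-1}.
\]
Also, $\big(\gamma_T^{-1}N^{2/3}(\lambda_j(X^\top TX)-\lambda_{+,T})\big)_{j\le n}$ converges in law to $(\fa_j)_{j\le n}$ for each fixed $n$.
\end{proposition}

The matrix in brackets is $\underline\Sigma^{-1}(G-\Pi)\underline\Sigma^{-1}$ in the notation of \cite{KY17}.

To differentiate in $X$ we enlarge $\cR$. Let $\iota:\R^M\to\R^{M+N}$ be the embedding. On $\R^{M+N}\oplus\R^M$ define
\[
\cG=J\cR J^\top-J_0,\qquad \cP=J\Pi J^\top-J_0,\qquad \Upsilon=\cG-\cP,\qquad
J=\begin{bmatrix}I\\ \iota^\top A\end{bmatrix},\quad J_0=\begin{bmatrix}0&\iota\\ \iota^\top&\iota^\top A\iota\end{bmatrix}.
\]
We write $\cG_{\bu\bw}=\bu^\top\cG\bw$. As subscripts, $k,l\le r$ stand for $(\bx_k,\mathbf 0)$ and $(\bx_l,\mathbf 0)$, $\mu$ stands for $(\mathbf e_{M+\mu},\mathbf 0)$, and $i$ stands for $(\mathbf 0,\mathbf e_i)$. Thus $\cG_{kl}=F_{kl}$, and
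\begin{equation}\label{Pentries}
\cP_{kl}=m\delta_{kl},\qquad \cP_{ki}=-a_{ki},\qquad \cP_{k\mu}=mv_{k\mu},\qquad \cP_{ii}=-\big(A(I+mA)^{-1}\big)_{ii}.
\end{equation}
The last $N$ columns of $A$ span a space of dimension at most $K$. Hence the blocks $(\cP_{i\mu})$ and $(\cP_{\mu\mu'}-m\delta_{\mu\mu'})$ have bounded rank and bounded norm.

Write $\partial_{i\mu}=\partial/\partial x_{i\mu}$. Direct differentiation gives
\[
\partial_{i\mu}\cR=-(\cR A-I)\mathbf e_i\mathbf e_{M+\mu}^\top\cR-\cR\mathbf e_{M+\mu}\mathbf e_i^\top(A\cR-I).
\]
Let $\Delta^{i\mu}$ be the symmetric matrix with $1$ in the positions $(i,\mu)$, $(\mu,i)$ and $0$ elsewhere. The last formula, and its integral along a line, read
\begin{equation}\label{deriv}
\partial_{i\mu}\cG=-\cG\Delta^{i\mu}\cG,\qquad \cG(X+W)=\cG(X)-\cG(X)\Big(\sum_{i\mu}W_{i\mu}\Delta^{i\mu}\Big)\cG(X+W).
\end{equation}
For a real unit vector $\bu$ put $\by_\bu=\cX^\top J^\top\bu$. Then $\cG\bu=J\cX G\by_\bu-J_0\bu$, so that
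\begin{equation}\label{ward0}
\im\cG\succeq0,\qquad \im\cG_{\bu\bu}=\eta\|G\by_\bu\|^2,\qquad \|\cG\bu\|^2\le C+C(1+\|X\|^2)\frac{\im\cG_{\bu\bu}}\eta .
\end{equation}

We call $X$ \emph{truncated} if the $\xi_{i\mu}$ are independent with mean $0$ and variance $1$, $\E\xi_{i\mu}^4\le C$, and $|x_{i\mu}|\le C\phi$. In that case $\E\|X\|\le C$ by \cite{Lat}, and so $\|X\|\le C$ w.h.p.\ by Talagrand's inequality for convex functions \cite{Tal}.

\begin{proposition}[local law]\label{prop-local}
Uniformly in truncated $X$, in $z\in\mathbb D$ and in deterministic real unit vectors $\bu,\bw$:
\begin{enumerate}
\item[(a)] $\Upsilon_{\bu\bw}\prec N^{-\delta/10}$;
\item[(b)] $\im\cG_{\bu\bu}\prec\im m+\Psi$ and $\|\cG\bu\|^2\prec N\Psi^2$;
\item[(c)] $\E|\Upsilon_{\bu\bw}|^2\prec\Psi^2$ and $\E|\Upsilon_{\bu\bw}|^4\prec\Psi^4+\phi/N$.
\end{enumerate}
If every moment of the $\xi_{i\mu}$ is uniformly bounded, then $\Upsilon_{\bu\bw}\prec\Psi$.
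\end{proposition}

\subsection{Green function representation}

Let $\Lambda=\diag(\ts_1,\dots,\ts_r)$. If $E>0$ is not an eigenvalue of $Q$, then
\begin{equation}\label{count}
\#\{j:\lambda_j>E\}=\#\{j:\nu_j>E\}+n_-\big(\Lambda^{-1}+F(E)\big).
\end{equation}
To see this, let $\mathsf Y=[\by_1,\dots,\by_r]$ and count the positive eigenvalues of $\left[\begin{smallmatrix}Q-E&\mathsf Y\\ \mathsf Y^\top&-\Lambda^{-1}\end{smallmatrix}\right]$ by its two Schur complements, using \eqref{split}.

A \emph{window} is a pair $(E_0,\eta_0)$. It is either the edge window $(\lambda_+,\gamma N^{-2/3})$ or the window $(\theta_\cC,\eta_\cC)$ of a bounded cluster. For every cluster we have $m(\theta_\cC)=-1/\sigma_\cC$, $m'(\theta_\cC)=1/(\sigma_\cC^2\theta_\cC')$ and $\theta_\cC-\lambda_+\gg\eta_\cC\gg N^{-2/3}$. Hence, for fixed $\zeta\in\mathbb C_+$,
\begin{equation}\label{mscale}
N\eta_0\big(m(E_0+\eta_0\zeta)-m(E_0)\big)=
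\begin{cases}\sqrt\zeta+o(1)&\text{at the edge},\\ \sigma_\cC^{-1}(\zeta+o(1))&\text{at a cluster}.\end{cases}
\end{equation}
The second line is also valid for real $\zeta$ and for diverging clusters. We call $z=E_0+\eta_0\zeta$, with $(E_0,\eta_0)$ a window and $\zeta\in\mathbb C_+$ fixed, a \emph{test point}. At a test point $\Psi\asymp(N\eta_0)^{-1}$ and $N^{-2/3}\lesssim\eta_0\lesssim N^{-1/2}$. There we define
\[
\cZ_{kl}(z)=N\eta_0\big[F_{kl}(z)-m(z)\delta_{kl}-m(z)(\ba_k^\top X\bv_l+\ba_l^\top X\bv_k)\big].
\]

To follow the $\nu_j$ we use smoothed counting functions. Let $\eta_*=N^{-2/3-\varepsilon}$, and for fixed $t\in\R$ put
\[
E_t=\lambda_++\gamma N^{-2/3}t,\qquad \mathfrak f_t(x)=\frac1{1+\ee^{-(x-E_t)/\eta_*}},\qquad \cN(t)=\tr\mathfrak f_t(Q).
\]
For fixed $t'<t<t''$ we have
\begin{equation}\label{sandwich}
(1-o(1))\,\#\{\nu_j>E_{t''}\}\le\cN(t)\le\#\{\nu_j>E_{t'}\}+o(1).
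\end{equation}

\subsection{Joint distribution of sesquilinear forms}

Let $\cY$ be a sum of finitely many terms $\re[s\cZ_{kl}(z)]$ and $s'\cN(t)$. Here $s\in\mathbb C$ and $s'\in\R$ are bounded and deterministic, and $z$ is a test point. We attach to $\cY$ two real $M\times N$ matrices $e$ and $h$, additively. A term $s'\cN(t)$ contributes zero, and a term $\re[s\cZ_{kl}(z)]$ contributes
\begin{equation}\label{eh}
\begin{aligned}
e_{i\mu}&=\eta_0\re\big[s(\cP_{\mu\mu}\cP_{ki}\cP_{il}+\cP_{ii}\cP_{k\mu}\cP_{\mu l})\big],\\
h_{i\mu}&=-N^{-1/2}\eta_0\re\big[s\,\cP_{ii}\cP_{\mu\mu}(\cP_{ki}\cP_{\mu l}+\cP_{k\mu}\cP_{il})\big].
\end{aligned}
\end{equation}
Let $X^g$ be an independent matrix with i.i.d.\ entries, which are Gaussian conditioned on $|x|\le\phi$ and rescaled to variance $1/N$. It can be coupled to a Gaussian matrix so that the difference is $O(N^{-L})$ w.h.p.\ for every $L$. We may therefore use the two interchangeably.

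\begin{proposition}[comparison]\label{prop-comp}
Let $X$ be truncated and satisfy Assumption \ref{A1}. Let $\Theta=\sum b_{i\mu}\xi_{i\mu}$, where $b$ is real, deterministic and of bounded nuclear norm. Then
\[
\E\ee^{\ii\Theta+\ii\cY(X)}=\ee^{\mathcal E}\,\E\ee^{\ii\Theta}\,\E\ee^{\ii\cY(X^g)}+o(1),\qquad
\mathcal E=\sum_{i\mu}\Big(\ii\kappa_3^{i\mu}h_{i\mu}-\kappa_3^{i\mu}b_{i\mu}e_{i\mu}-\tfrac12\kappa_4^{i\mu}e_{i\mu}^2\Big).
\]
\end{proposition}

\begin{proposition}[Gaussian noise]\label{prop-gauss}
Let $X$ be Gaussian. Then $\cZ(z)$ is tight at every test point. Furthermore, the following hold in the sense of finite-dimensional distributions.
\begin{enumerate}
\item[(a)] The variables $\cN(t)$, and the blocks of $\cZ(\lambda_++\gamma N^{-2/3}\zeta)$ with critical indices, converge jointly to $\#\{\fa_j>t\}$ and $\fA(\zeta)-\sqrt\zeta I$.
\item[(b)] The variables $-\sigma_\cC\cZ_{kl}(\theta_\cC+\ii\eta_\cC)$, for bounded $\cC$ and $k,l\in\cC$, are asymptotically real, centered and jointly Gaussian with covariance $\mathcal V^0$. They are asymptotically independent of the variables in (a).
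\end{enumerate}
\end{proposition}

\begin{proposition}[truncation]\label{prop-trunc}
On an extension of the probability space there are a truncated matrix $X^\circ$ satisfying Assumption \ref{A1}, and a matrix $X^\sharp$, with the following properties.
\begin{enumerate}
\item[(a)] $\|X-X^\sharp\|=\OP(N^{-1+3\delta})$. The pairs $(\xi_{i\mu},\xi^\circ_{i\mu})$ are independent. Uniformly in $i,\mu$, we have $\E|\xi_{i\mu}-\xi_{i\mu}^\circ|^2\to0$, and the third and fourth cumulants of $\xi_{i\mu}$ and $\xi_{i\mu}^\circ$ differ by $o(1)$.
\item[(b)] The values at $X^\sharp$ and at $X^\circ$ of $\cN(t)$, and of $N\eta_0F(z)$ at a test point, differ by $\oP(1)$.
\item[(c)] For $X^\sharp$ and a large constant $R$, we have $\|Q\|\le R/2$ with probability tending to one, and $\oint_{|z|=R}\|F(z)-m(z)I\|\,|\dd z|=\OP(N^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
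By Weyl's inequality, replacing $X$ with $X^\sharp$ moves each $\sqrt{\lambda_j}$ by $\OP(N^{-1+3\delta})$. This is negligible, since $\eta_\cC\gtrsim N^{-2/3}\sqrt{\theta_\cC}$. So we compute $\lambda_j$, $\nu_j$, $\cN$ and $F$ from $X^\sharp$, and $\cZ$ from $X^\circ$. By Proposition \ref{prop-trunc}(a), $\Theta_{kl}$ and the quantities in Definition \ref{def-out} are the same for $X$ and $X^\circ$ up to negligible errors. For $k,l\in\cC$ define
\[
\Phi_{kl}=-\sigma_\cC\re\cZ_{kl}(\theta_\cC+\ii\eta_\cC)-\mathcal L_{kl}\quad\text{if $\cC$ is bounded},\qquad \Phi_{kl}=0\quad\text{otherwise}.
\]

\emph{Step 1: the joint law.} At $z=\theta_\cC+\ii\eta_\cC$ we have $m=-1/\sigma_\cC+o(1)$ and $m\cP_{ii}=\pi_i^\cC+o(1)$, uniformly in $i$. Also $\sum_\mu|\cP_{\mu\mu}-m|\le C$. So by \eqref{Pentries}, the matrices attached to $-\sigma_\cC\re\cZ_{kl}(z)$ are
\[
e=e^{kl}+o(1)\ \text{ in Frobenius norm},\qquad h_{i\mu}=N^{-1}\pi^\cC_ib^{kl}_{i\mu}+o(1)\ \text{ in $\ell_1$}.
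\]
The matrices attached to $\im\cZ_{kl}(z)$ are $o(1)$ in these norms. So are those attached to the edge window, where $\sqrt N\eta_0\to0$.

Propositions \ref{prop-comp} and \ref{prop-gauss} now have three consequences. First, $\cZ$ is tight at every test point, by L\'evy's continuity theorem. Second, $\im\cZ_{kl}(\theta_\cC+\ii\eta_\cC)=\oP(1)$ for $k,l\in\cC$. Third, let $\mathbf U$ be a finite linear combination of real and imaginary parts of the variables in Proposition \ref{prop-gauss}(a), and let $\mathbf U_\infty$ be the same combination of their limits. Then
\begin{equation}\label{joint}
\E\ee^{\ii(\Phi+\Theta+\mathbf U)}=\ee^{-(\mathcal V+2\mathcal W)/2}\,\E\ee^{\ii\Theta}\,\E\ee^{\ii\mathbf U_\infty}+o(1).
\end{equation}
For diverging clusters we have used Remark \ref{rem-regimes}.

It suffices to prove the theorem along a further subsequence of any given subsequence. We choose it so that the bounded deterministic parameters converge, and so that the countably many tight variables used in this proof converge jointly in law, with $t$ and $\zeta$ rational. By Skorokhod's representation, carrying the matrices along, we may assume that they converge almost surely. By \eqref{sandwich}, $\gamma^{-1}N^{2/3}(\nu_j-\lambda_+)\to\fa_j$ for each $j$. By \eqref{joint}, the limits of the $\Phi_{kl}$ and $\Theta_{kl}$ are jointly independent of $((\fa_j),\fA)$. It remains to prove (i) and $\hat\lambda_j\to\mathfrak l_j$.

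For a window, put $\fF(\zeta)=N\eta_0\big(F(E_0+\eta_0\zeta)-m(E_0)I\big)$. This is a real constant matrix plus $\sum_jW_j/(x_j-\zeta)$, where $x_j=(\nu_j-E_0)/\eta_0$ and $W_j\succeq0$. By \eqref{mscale} and Proposition \ref{prop-trunc}(b), $\fF(\ii)$ is bounded. In particular $\sum_j\|W_j\|/(1+x_j^2)$ is bounded.

\emph{Step 2: the edge.} The last bound shows that $\fF$ is uniformly bounded on compact subsets of $\mathbb C\setminus\{\fa_j\}$. The linear term in $\cZ$ is $\OP(N^{-1/6})$ in this window. By Vitali's theorem the critical block of $\fF$ converges to $\fA$ on $\mathbb C\setminus\{\fa_j\}$, including the real points. Now
\[
N\eta_0\big(\Lambda^{-1}+F(E_t)\big)=\fF(t)-\diag(\omega_1,\dots,\omega_r).
\]
The first $K_0$ diagonal entries tend to $-\infty$, those after the critical block tend to $+\infty$, and all other entries are bounded. Take a Schur complement and use \eqref{count}. For large $N$ we get $\#\{\lambda_j>E_t\}=K_0+\mathfrak n(t)$, provided that $t$ is not a pole and $\fA(t)-\Omega$ is invertible. The excluded $t$ form a discrete set, because $\fA(t)-\Omega$ is meromorphic and is positive definite for large $t$ (Section \ref{sec-gauss}). Hence $\hat\lambda_j\to\mathfrak l_j$.

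\emph{Step 3: bounded clusters.} Here $x_1\to-\infty$. For real $t$ we have $\frac1{x-t}=\frac{x+t}{1+x^2}+O(|x|^{-3})$, so $\fF(t)=\re\fF(\ii)+t\im\fF(\ii)+o(1)$. By \eqref{mscale} and Step 1,
\begin{equation}\label{block}
\sigma_\cC\fF_{kl}(t)=t\delta_{kl}-\mathcal L_{kl}-\Theta_{kl}-\Phi_{kl}+o(1),\qquad k,l\in\cC,
\end{equation}
and the other entries of $\fF(t)$ are bounded. Since $N\eta_\cC=\sigma_\cC/\ell_\cC$,
\begin{equation}\label{clustermatrix}
\sigma_\cC N\eta_\cC\big(\Lambda^{-1}+F(\theta_\cC+\eta_\cC t)\big)=\sigma_\cC\fF(t)-\diag\Big(\frac{\sigma_\cC}{\ts_l}\cdot\frac{\ts_l-\sigma_\cC}{\ell_\cC}\Big)_{l\le r}.
\end{equation}
The last matrix converges to $D_\cC$ on $\cC$. Its entries tend to $+\infty$ before $\cC$ and to $-\infty$ after $\cC$. By \eqref{count}, for large $N$ the number of $\lambda_j>\theta_\cC+\eta_\cC t$ is $\min\cC-1$ plus the number of eigenvalues above $t$ of the limit of the matrix in (i). This holds for all but finitely many $t$, which proves (i).

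\emph{Step 4: diverging clusters.} Define $\fF$ in the same way with $(E_0,\eta_0)=(\theta_\cC,\eta_\cC)$. Expand $F-mI$ in a Laurent series at infinity. By Proposition \ref{prop-trunc}(c), uniformly in $E\ge2R$,
\[
F_{kl}(E)-m(E)\delta_{kl}=-E^{-1}(\by_k^\top\by_l-\delta_{kl})+\OP(N^{-1/2}E^{-2}).
\]
For the original matrix $X$,
\[
\by_k^\top\by_l-\delta_{kl}=\ba_k^\top X\bv_l+\ba_l^\top X\bv_k+\ba_k^\top(XX^\top-I)\ba_l .
\]
The last term is centered with variance $O(\|\ba_k\|^2\|\ba_l\|^2/N)$. Passing to $X^\sharp$ adds $\oP(N^{-1/2})(\|\ba_k\|+\|\ba_l\|)$. Recall that $\|\ba_l\|\le C\ts_l^{-1/2}$, $N\eta_\cC\le\sqrt{N\sigma_\cC}$ and $\theta_\cC/\sigma_\cC\to1$. Thus \eqref{block} holds again, and for all $k,l\le r$,
\[
\sigma_\cC\fF_{kl}(t)=\OP\big(1+(\sigma_\cC/\ts_k)^{1/2}+(\sigma_\cC/\ts_l)^{1/2}\big).
\]
Multiply row $l$ and column $l$ of \eqref{clustermatrix} by $\min\{1,(\ts_l/\sigma_\cC)^{1/2}\}$, for each $l$. This preserves $n_-$ and makes the entries of the first matrix tight. The diagonal entries outside $\cC$ still diverge with the same signs. We conclude as in Step 3.
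\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\bigskip
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Local law under four moments}

We prove Proposition \ref{prop-local}.

\emph{All moments bounded.} Let $T$ be the upper left $M\times M$ block of $A$, and let $A_0=\diag(T,0)$. Then $\|T\|\le\|A\|$, and $W=A-A_0$ has rank at most $2K$ and bounded norm. By interlacing, $T$ satisfies the hypothesis of Proposition \ref{prop-KY}, and $\lambda_{+,T}=\lambda_++O(N^{-1})$.

The measures behind $m$ and $m_T$ are the limits, as $n\to\infty$, of the spectral distributions of Wishart matrices with covariances $A\otimes I_n$ and $A_0\otimes I_n$ and with $nN$ samples. By the rank inequality their distribution functions differ by at most $2K/N$. Hence $|m-m_T|\le C/(N\eta)$.

Let $\cR_0,\Pi_0$ be $\cR,\Pi$ with $A_0$ in place of $A$, and with the same $m$. Proposition \ref{prop-KY} gives $\bu^\top(\cR_0-\Pi_0)\bw\prec\Psi$. From $\cR=\cR_0-\cR_0W\cR$ and $\Pi=\Pi_0-\Pi W\Pi_0$ we get
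\[
\cR-\Pi=(I-\Pi W)(\cR_0-\Pi_0)(I-W\cR).
\]
Let $\rho$ be the norm of the compression of $\cR-\Pi$ to the span of two test vectors and the range of $W$. The identity gives $\rho\prec\Psi(1+\rho)$, so $\rho\prec\Psi$. This proves the last claim of the proposition.

\emph{Interpolation.} Let $X$ be truncated. As in \cite{TV}, we match four moments. For each entry choose $s,s'>0$ with $s-s'=\E\xi^3$ and $ss'=\E\xi^4-(\E\xi^3)^2\ge1$. Put mass $1/(s(s+s'))$ at $s$, mass $1/(s'(s+s'))$ at $-s'$, and the remaining mass at $0$. This law is uniformly bounded and has the same first four moments as $\xi$. Let $X^0$ be the resulting ensemble.

Let $X^\vartheta$ take each entry independently from $X$ with probability $\vartheta$, and from $X^0$ otherwise. It is again truncated. Since $\E|x_{i\mu}|^5\le C\phi N^{-2}$, Taylor's formula gives, for smooth $g$,
\begin{equation}\label{four}
\Big|\frac{\dd}{\dd\vartheta}\E g(X^\vartheta)\Big|\le C\phi N^{-2}\sum_{i\mu}\E\sup|\partial_{i\mu}^5g|.
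\end{equation}
Here and below, $\sup$ runs over the values $|x_{i\mu}|\le C\phi$, with the other entries fixed.

\emph{Proof of (a).} We descend in $\eta$ by factors $N^{-\varepsilon}$, as in \cite{KY17}. Suppose that $\cG_{\bu\bw}\prec1$ at height $\eta_1$, uniformly over truncated ensembles. This is true for $\eta_1=1$. By \eqref{ward0}, $\eta\im\cG_{\bu\bu}$ increases with $\eta$, and $|\partial_\eta\cG_{\bu\bw}|\le\eta^{-1}(\im\cG_{\bu\bu}\im\cG_{\bw\bw})^{1/2}$. Hence $\cG_{\bu\bw}\prec N^\varepsilon$ for $N^{-\varepsilon}\eta_1\le\eta\le\eta_1$.

By \eqref{deriv}, this bound survives any change of one entry by $O(\phi)$, and such a change moves $\Upsilon_{\bu\bw}$ by $O_\prec(\phi N^{2\varepsilon})$. Put $\phi_1=N^{-\delta/10}$, so that $\phi_1^5=\phi N^{11\varepsilon}$. For fixed $n\ge3$, \eqref{four} and Young's inequality give
\[
\Big|\frac{\dd}{\dd\vartheta}\E|\Upsilon_{\bu\bw}|^{2n}\Big|\le C\phi_1^5\sum_{j=1}^5\E\big(|\Upsilon_{\bu\bw}|+\phi_1\big)^{2n-j}\le C\big(\E|\Upsilon_{\bu\bw}|^{2n}+\phi_1^{2n}\big).
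\]
At $\vartheta=0$ we have $\Upsilon_{\bu\bw}\prec\Psi\le\phi_1$. The inequalities of Gr\"onwall and Markov give (a) on the new range of $\eta$. In particular $\cG_{\bu\bw}\prec1$ there, and finitely many steps cover $\mathbb D$. From now on we may use $|\cG_{\bu\bw}|\le C$ w.h.p., also after changing one entry.

\emph{Proof of (b).} Let $\mathcal I=\max\{\im\cG_{\bu\bu},\im\cG_{ii},\im\cG_{\mu\mu}\}$. By positivity, $\mathcal I$ bounds the imaginary part of every entry of $\cG$ with indices in $\{\bu,i,\mu\}$. By \eqref{deriv}, every derivative in $x_{i\mu}$ of these imaginary parts is $O(\mathcal I)$. So $\sup\mathcal I\le C\mathcal I$, and $\sup|\partial^5_{i\mu}(\im\cG_{\bu\bu})^n|\le C\mathcal I^n$ w.h.p.

Apply \eqref{four} and Gr\"onwall's inequality to $\sup_\bu\E(\im\cG_{\bu\bu})^n$. Since $\im\cP_{\bu\bu}\le C\im m$, we obtain the first bound in (b). The second follows from \eqref{ward0}, because $1+(\im m+\Psi)/\eta\lesssim N\Psi^2$.

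\emph{Proof of (c).} Let $q_{i\mu}=|\cG_{\bu i}|^2+|\cG_{\bu\mu}|^2+|\cG_{\bw i}|^2+|\cG_{\bw\mu}|^2$. By \eqref{deriv}, w.h.p.\ $q_{i\mu}\le C$ and $\sup|\partial_{i\mu}^n\cG_{\bu\bw}|\le Cq_{i\mu}$ for $1\le n\le5$. Thus
\[
\sup\big|\partial^5_{i\mu}|\Upsilon_{\bu\bw}|^2\big|\le Cq_{i\mu},\qquad \sup\big|\partial^5_{i\mu}|\Upsilon_{\bu\bw}|^4\big|\le C\big(|\Upsilon_{\bu\bw}|^3q_{i\mu}+q_{i\mu}^2\big).
\]
By (b), $N^{-2}\sum q_{i\mu}\prec\Psi^2$. With \eqref{four}, this gives the first bound. For the second, let $\mathfrak m(\vartheta)=\sup_{\bu,\bw}\E|\Upsilon_{\bu\bw}|^4$. Then $N^{-2}\sum\E q_{i\mu}^2\le C(N^{-1}+\mathfrak m)$. So the right side of \eqref{four} is at most $C\phi(\mathfrak m+\Psi^4+N^{-1})$, and Gr\"onwall's inequality finishes the proof. \qed

\section{Comparison with Gaussian noise}\label{sec-comp}

We prove Proposition \ref{prop-comp}. In this section $X^\vartheta$ takes each entry independently from $X$ with probability $\vartheta$, and from $X^g$ otherwise. It is truncated, and all estimates are uniform in $\vartheta\in[0,1]$.

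\subsection{Derivatives of the counting function}

Let $\mathbb S$ be the positively oriented boundary of the strip $|\im z|<\eta_*$. The function $\mathfrak f_t'$ is analytic near this strip. On $\mathbb S$ it satisfies $|\mathfrak f_t'(z)|\le C\eta_*^{-1}\ee^{-|\re z-E_t|/\eta_*}$. Cauchy's formula gives
\begin{equation}\label{dN}
\partial_{i\mu}\cN(t)=2\,\mathbf e_i^\top A\cX\mathfrak f_t'(Q)\mathbf e_\mu=-\frac1{\pi\ii}\int_{\mathbb S}\mathfrak f'_t(z)\,\cG_{i\mu}(z)\,\dd z .
\end{equation}
Only the part $\mathbb S_0$ where $|\re z-E_t|\le\eta_*\log^2N$ matters, since the rest contributes $O(N^{-L})$ for every $L$. On the upper half of $\mathbb S_0$ we have $\im m+\Psi\lesssim N^{-1/3+\varepsilon}$, and the lower half is its complex conjugate.

Let $z_*=E_t+\ii\eta_*$. We have $G(z)-G(z_*)=(z-z_*)G(z)G(z_*)$, and $\|G(z)\by\|\le C\log^2N\|G(z_*)\by\|$ for $z\in\mathbb S_0$. So \eqref{ward0} and Proposition \ref{prop-local}(b) give
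\begin{equation}\label{osc}
\max_{z\in\mathbb S_0}\big|\cG_{\bu\bw}(z)-\re\cG_{\bu\bw}(z_*)\big|\prec N^{-1/3+\varepsilon}.
\end{equation}
By the proof of Proposition \ref{prop-local}(b), this survives a change of one entry. Each derivative $\partial_{i\mu}^n\cN$ is the integral of $\mathfrak f_t'$ against a polynomial in $\cG_{ii},\cG_{i\mu},\cG_{\mu\mu}$, and constants integrate to zero. Hence
\begin{equation}\label{dNbound}
\sup|\partial_{i\mu}^n\cN(t)|\prec N^{-1/3+\varepsilon},\qquad 1\le n\le4 .
\end{equation}

\subsection{Technical estimates}

We now suppress the indices $i,\mu$, and $\sum$ means $\sum_{i\mu}$. By \eqref{Pentries} and \eqref{eh},
\[
|e_{i\mu}|\le CN^{-1/2}\max_k(a_{ki}^2+v_{k\mu}^2),\qquad \sum e^2\le C,\qquad \sum|h|\le C .
\]
The first bound shows that the matrix $(\kappa_3^{i\mu}e_{i\mu})$ has bounded nuclear norm. Indeed, it is a sum of single rows and single columns whose norms are summable.

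Put $D_n=N^{-n/2}\partial^n_{i\mu}\cY(X^\vartheta)/n!$, and let $\mathring D_n$ be its value when the entry $(i,\mu)$ is set to zero. Define
\[
p=|\mathring D_1|,\qquad q=N^{-1}\max_{2\le n\le4}\sup|\partial_{i\mu}^n\cY|,\qquad \hat q=|\mathring D_2-e|.
\]
These three variables do not depend on the entry $(i,\mu)$.

\begin{lemma}\label{lem-est}
The following hold for some $c>0$.
\begin{enumerate}
\item[(a)] W.h.p., $p\le N^{-c}$ and $q\le CN^{-1/2}$.
\item[(b)] $\sum\E q^2\le C$ and $\sum\E\big(p^3+\hat q^2+p\hat q+N^{-1/2}pq+N^{-1}q\big)\le N^{-c}$.
\item[(c)] $\sum b'D_1\prec N^{-c}$ for every deterministic $b'$ of bounded nuclear norm.
\item[(d)] $\E\big|\sum\kappa_3(D_3-h)\big|\le N^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one test point. Let $\Gamma=(N\eta_0^2)^{-1}\asymp N\Psi^2$, so that $1\lesssim\Gamma\lesssim N^{1/3}$. Put
\[
\alpha_i=\max_k\big(|\cP_{ki}|+|\Upsilon_{ki}|\big),\qquad \alpha_i'=\max_k|\Upsilon_{ki}|+N^{-\delta/11}\alpha_i ,
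\]
and define $\beta_\mu,\beta'_\mu$ in the same way. Then $\alpha'\le2\alpha$. Proposition \ref{prop-local} gives
\begin{equation}\label{alpha}
\|\alpha\|_2^2\prec\Gamma,\qquad \|\alpha'\|_\infty\prec N^{-c},\qquad \E\|\alpha\|_4^4\le C,\qquad \E\|\alpha'\|_4^4\le N^{-c},
\end{equation}
and likewise for $\beta$. The linear term in $\cZ$ removes exactly the deterministic part of the first derivative:
\begin{equation}\label{dZ}
\partial_{i\mu}\cZ_{kl}=-N\eta_0\big(\cG_{ki}\cG_{\mu l}+\cG_{k\mu}\cG_{il}-\cP_{ki}\cP_{\mu l}-\cP_{k\mu}\cP_{il}\big).
\end{equation}
So, w.h.p., the contributions of this test point to $|D_1|$, $q$ and $|D_2-e|$ are at most constant multiples of
\begin{equation}\label{three}
\frac{\alpha_i'\beta_\mu+\alpha_i\beta_\mu'}{\sqrt\Gamma},\qquad \frac{\alpha_i^2+\beta_\mu^2}{\sqrt{N\Gamma}},\qquad \frac{\alpha_i\alpha_i'+\beta_\mu\beta_\mu'+\alpha_i\beta_\mu}{\sqrt{N\Gamma}},
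\end{equation}
respectively. By \eqref{dNbound}, a counting function contributes at most $N^{-5/6+2\varepsilon}$, $N^{-4/3+2\varepsilon}$ and $N^{-4/3+2\varepsilon}$. We also have
\begin{equation}\label{ring}
|\mathring D_1-D_1|\le|\xi^\vartheta|q,\qquad |\mathring D_2-D_2|\le N^{-1/2}|\xi^\vartheta|q .
\end{equation}
Since $|\xi^\vartheta|\le C\phi\sqrt N$, part (a) follows.

For (b), we first work with $D_1,D_2$ in place of $\mathring D_1,\mathring D_2$. From \eqref{alpha} and \eqref{three} we get $\sum\E q^2\le C$ and
\begin{equation}\label{crude}
\sum q\prec N^{2/3+2\varepsilon},\qquad \sum|D_1|\prec N^{7/6+2\varepsilon},\qquad \sum D_1^2\prec N^{1/3+4\varepsilon}.
\end{equation}
With the Cauchy--Schwarz inequality, this handles $N^{-1}q$ and $N^{-1/2}|D_1|q$. It also handles every term of $|D_1||D_2-e|$ that involves a counting function. The contributions of counting functions to $\sum|D_1|^3$ and $\sum|D_2-e|^2$ are $O(N^{-1/3})$.

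For a test point, use $\|\alpha\|_3^3\le\|\alpha\|_2\|\alpha\|_4^2$. Its contributions to the last two sums are stochastically dominated by
\[
\|\alpha'\|_4^2\|\beta\|_4^2+\|\alpha\|_4^2\|\beta'\|_4^2\qquad\text{and}\qquad \|\alpha\|_4^2\|\alpha'\|_4^2+\|\beta\|_4^2\|\beta'\|_4^2+\Gamma/N .
\]
Both have expectation $O(N^{-c})$. In $\sum|D_1||D_2-e|$ two test points occur, and we mark the second by a bar. H\"older's inequality gives
\[
\frac{\sum\alpha_i\beta_\mu\,\bar\alpha_i\bar\alpha_i'}{(N\Gamma\bar\Gamma)^{1/2}}\le\frac{\|\alpha\|_4\|\bar\alpha\|_2\|\bar\alpha'\|_4\sqrt N\|\beta\|_2}{(N\Gamma\bar\Gamma)^{1/2}}\prec\|\alpha\|_4\|\bar\alpha'\|_4,\qquad
\frac{\sum\alpha_i\beta_\mu\,\bar\alpha_i\bar\beta_\mu}{(N\Gamma\bar\Gamma)^{1/2}}\prec N^{-1/6}.
\]
The term with $\bar\beta\bar\beta'$ is symmetric to the first.

Now we return to $p$ and $\hat q$. They are independent of $\xi^\vartheta$, and $\mathbb P(|\xi^\vartheta|\le2)\ge3/4$. At the cost of a factor $4/3$, each expectation in (b) may be restricted to $|\xi^\vartheta|\le2$. By \eqref{ring}, the new terms are bounded by $q^3$, $N^{-1/2}q^2$, $N^{-1/2}|D_1|q$ and $q|D_2-e|$. Each has a sum with expectation $O(N^{-c})$, by what we have shown. This proves (b).

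For (c), by the singular value decomposition it suffices to take $b'=\bu\bw^\top$ with unit vectors $\bu\in\R^M$, $\bw\in\R^N$. Summing against $b'$ replaces the indices $i,\mu$ in \eqref{dZ} and \eqref{dN} with $\bu,\bw$. The claim then follows from Proposition \ref{prop-local}(a) and \eqref{osc}.

For (d), consider first a test point. Its contribution to $D_3$ comes from
\[
-N^{-1}\Gamma^{-1/2}\big((\cG\Delta^{i\mu})^3\cG\big)_{kl}.
\]
The monomials that contain $\cG_{i\mu}$ are $O((\alpha_i^2+\beta_\mu^2)|\cG_{i\mu}|)$. A row or column sum of $|\cG_{i\mu}|$ is $O_\prec(\sqrt{N\Gamma})$, so these monomials contribute $O_\prec(\Gamma/\sqrt N)$.

There remain $\cG_{ki}\cG_{\mu\mu}\cG_{ii}\cG_{\mu l}$ and the same monomial with $k,l$ exchanged. By Proposition \ref{prop-local}(c), $\E\sum_i\alpha_i|\Upsilon_{ii}|\prec\Gamma$, and also $\|\beta\|_1\prec\sqrt{N\Gamma}$. So replacing $\cG_{ii}$ with $\cP_{ii}$ costs $O_\prec(\Gamma/\sqrt N)$ in expectation. The same is true for $\cG_{\mu\mu}$. After subtracting $h$, we are left with
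\[
N^{-1}\Gamma^{-1/2}\sum w_{i\mu}\big(\cG_{ki}\Upsilon_{\mu l}+\Upsilon_{ki}\cP_{\mu l}\big),
\]
where the $w_{i\mu}$ are bounded and deterministic. By Proposition \ref{prop-local}(c), the sums $\sum_\mu w_{i\mu}\Upsilon_{\mu l}$ and $\sum_iw_{i\mu}\Upsilon_{ki}$ have $L^2$ norm $O_\prec(\sqrt\Gamma)$. So the expected modulus of the display is $O_\prec(\sqrt{\Gamma/N})$.

For a counting function, \eqref{dN} shows that we must bound
\[
N^{-3/2}\sum\kappa_3\big(3\cG_{ii}\cG_{\mu\mu}\cG_{i\mu}+\cG_{i\mu}^3\big)
\]
at points of $\mathbb S_0$. There $\Gamma:=N\Psi^2\lesssim N^{1/3+2\varepsilon}$ and $\sum|\cG_{i\mu}|^2\prec N\Gamma$. Dropping the cube, and replacing the diagonal entries with those of $\cP$, costs $O_\prec(\Gamma/\sqrt N)$ in expectation. Finally, for bounded deterministic $w_{i\mu}$,
\[
\E\Big|\sum w_{i\mu}\Upsilon_{i\mu}\Big|\prec N\sqrt\Gamma,\qquad \sum|\cP_{i\mu}|\le CN .
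\]
This proves (d).
\end{proof}

\subsection{Proof of Proposition \ref{prop-comp}}

Let $H=\exp(\ii\Theta+\ii\cY(X^\vartheta))$ and $\varphi(\vartheta)=\E H$. The form $\Theta$ is always computed from $X$, so $\varphi(0)=\E\ee^{\ii\Theta}\,\E\ee^{\ii\cY(X^g)}$. We have $|\mathcal E|\le C$. It therefore suffices to show that
\begin{equation}\label{ode}
\varphi'(\vartheta)=\mathcal E\varphi(\vartheta)+o(1)\quad\text{uniformly in }\vartheta .
\end{equation}

Fix $i,\mu$. Write $\xi=\xi_{i\mu}$, and let $g$ be the corresponding entry of $\sqrt NX^g$. Let $\cY(y)$ be the value of $\cY(X^\vartheta)$ when the entry $(i,\mu)$ is set to $y/\sqrt N$. Put $d(y)=\cY(y)-\cY(0)$ and $\mathring H=\exp(\ii\Theta-\ii b\xi+\ii\cY(0))$. Then
\[
\varphi'(\vartheta)=\sum\E\big[\mathring H\ee^{\ii b\xi}\big(\ee^{\ii d(\xi)}-\ee^{\ii d(g)}\big)\big].
\]
For $|y|\le C\phi\sqrt N$ we have $|d(y)|\le|y|p+y^2q$. Use $|\ee^{\ii d}-1-\ii d+d^2/2|\le\min\{d^2,|d|^3\}$ and Taylor's formula for $d(y)$. This gives
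\[
\ee^{\ii d(y)}=1+\ii y\mathring D_1+y^2\big(\ii\mathring D_2-\tfrac12\mathring D_1^2\big)+y^3\big(\ii\mathring D_3-\mathring D_1\mathring D_2\big)-\tfrac12y^4\mathring D_2^2+\mathrm{Rem},
\]
\[
|\mathrm{Rem}|\le C|y|^3p^3+Cy^4\big(N^{-1}q+N^{-1/2}pq+\phi q^2+q^2\min\{1,y^2q\}\big).
\]
By Assumption \ref{A1}, $\E[\xi^4\min\{1,CN^{-1/2}\xi^2\}]\to0$ uniformly, and the same holds for $g$. So by Lemma \ref{lem-est}(a) and (b), the remainders contribute $o(1)$ to $\varphi'$.

The tilted moments $\tau_n=\E[\ee^{\ii b\xi}(\xi^n-g^n)]$ are bounded, and
\begin{gather*}
\tau_1=\ii b+O(b^2),\qquad \tau_2=\ii b\kappa_3+O(b^2),\\
\tau_3=\kappa_3+O(|b|),\qquad \tau_4=\kappa_4+O(\phi\sqrt N|b|+N^{-10}).
\end{gather*}
Insert these, and replace $\mathring D_2$ with $e$. Apart from the negligible $N^{-10}$ term, the errors are bounded by a constant times
\[
b^2(p+q)+|b|\big(\hat q+p^2+pq+N^{-1/2}q+\phi|e|\big)+p\hat q+\hat q(\hat q+|e|).
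\]
The sum of these errors has expectation $o(1)$. This follows from $\sum(b^2+e^2)\le C$, Lemma \ref{lem-est}(a) and (b), and the Cauchy--Schwarz inequality. With $b'=b+\kappa_3e$ we obtain
\begin{equation}\label{almost}
\varphi'(\vartheta)=\sum\E\,\mathring H\big[-b'\mathring D_1+\ii\kappa_3\mathring D_3-\kappa_3be-\tfrac12\kappa_4e^2\big]+o(1).
\end{equation}

It remains to remove the rings. Let $y=\xi^\vartheta_{i\mu}$, and let $\E_{i\mu}$ be the expectation over the variables of this entry. We have
\begin{gather*}
|H-\mathring H|\le|b\xi|+|y|p+y^2q,\qquad D_1=\mathring D_1+2y\mathring D_2+O(N^{-1/2}y^2q),\\
D_3=\mathring D_3+O(N^{-1}|y|q),\qquad |\mathring D_3|\le N^{-1/2}q .
\end{gather*}
Since $\E y=0$, it follows that
\begin{align*}
|\E_{i\mu}H-\mathring H|&\le C(|b|+p+q),\\
|\E_{i\mu}[HD_1]-\mathring H\mathring D_1|&\le C(p+q)(|b|+p+q)+CN^{-1/2}q,\\
|\E_{i\mu}[HD_3]-\mathring H\mathring D_3|&\le CN^{-1/2}q(|b|+p+q)+CN^{-1}q .
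\end{align*}
Multiply these by $|be|+e^2$, by $|b'|$ and by $1$, respectively. The sums again have expectation $o(1)$, by Lemma \ref{lem-est}(a) and (b) and $\max|e|\le CN^{-1/2}$. So \eqref{almost} holds without the rings. The matrix $b'$ has bounded nuclear norm, and Lemma \ref{lem-est}(c) and (d) now give \eqref{ode}. \qed

\section{Gaussian noise}\label{sec-gauss}

We prove Proposition \ref{prop-gauss}. In this section $X$ is Gaussian.

\subsection{Coupling with a spiked population model}

Let the columns of $V$ be an orthonormal basis of the row space of $S$. Let $Z$ be an independent matrix of the same size as $V^\top$, with i.i.d.\ $N(0,1/N)$ entries. Put
\[
L=\diag\big(I_M,\ I_N+V((ZZ^\top)^{1/2}-I)V^\top\big).
\]
Then $\|L-I\|\prec N^{-1/2}$ and $\E\|L-I\|^2\le C/N$. We add a prime to quantities computed from $L\cX$ instead of $\cX$.

The vectors $\bx_k$ and the range of $A$ lie in $\R^M\oplus\operatorname{range}V$. In that space $L\cX$ has coordinates $X$ and $(ZZ^\top)^{1/2}V^\top$. After right multiplication by an independent Haar orthogonal matrix, these form a matrix with i.i.d.\ $N(0,1/N)$ entries. This multiplication changes neither $F'$ nor the spectrum of $Q'$. The $\bx_k$ are orthonormal and orthogonal to the range of $A$. So we may realize these objects as
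\begin{equation}\label{rep}
Q'=\sum_{j>r}\ts_j\br_j\br_j^\top,\qquad F'(z)=\frac1N\sum_{j=1}^N\frac{\bg_j\bg_j^\top}{\nu_j'-z},
\end{equation}
where the $\br_j\sim N(0,I_N/N)$ and $\bg_j\sim N(0,I_r)$ are all independent.

Next we relate $F'$ to $F$. Let $W=LAL-A$. Its norm is $O_\prec(N^{-1/2})$, and its range lies in a deterministic space of bounded dimension. We have $\cR'=L(I+\cR W)^{-1}\cR L$, and $\bx_k^\top W\bx_l\prec N^{-1}$ because $A\bx_k=\mathbf 0$. Expand to first order, using $\Pi\bx_k=m\bx_k$ and the bound $\Upsilon_{\bu\bw}\prec\Psi$. At a test point this gives
\begin{equation}\label{couple}
F'_{kl}=F_{kl}+m\,\bv_k^\top V(ZZ^\top-I)V^\top\bv_l+O_\prec(N^{-1/2}\Psi).
\end{equation}
As in \eqref{dN}, the derivative of $\tr\mathfrak f_t(\cX^\top(A+sW)\cX)$ in $s$ is
\[
-\frac1{2\pi\ii}\int_{\mathbb S}\mathfrak f_t'(z)\tr\big[W(I+s\cR W)^{-1}\cR\big]\dd z\prec N^{-1/2}.
\]
Hence $\cN'(t)-\cN(t)\prec N^{-1/2}$.

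\subsection{A local law without loss}

Let $G'=(Q'-z)^{-1}$ and $u(z)=N^{-1}\tr G'$.

\begin{lemma}\label{lem-sharp}
For every window and every fixed $y\ge1$, at $z=E_0+\ii\eta_0y$,
\[
\limsup_{N\to\infty}\ \E\big|N\eta_0(u(z)-m(z))\big|^2\le C/y^2,
\]
where $C$ does not depend on $y$.
\end{lemma}

\begin{proof}
Put $d=u-m$. The point $m$ is within $o(1)$ of the real interval $[w_+,m(C_0)]$. On a fixed complex neighbourhood of this interval, $\re f''\ge c$. So $\im f'(w)\ge c\im w$ there, for $\im w\ge0$.

Let $\chi$ be a smooth function of $d$ with values in $[0,1]$. We take it equal to $1$ near $0$ and supported in a small fixed disc. By Proposition \ref{prop-KY}, $\chi=1$ w.h.p. On its support, $z-f(u)=-d\int_0^1f'(m+sd)\,\dd s$. Hence
\begin{equation}\label{loop1}
\big|\E[\chi\bar d\,(z-f(u))]\big|\ge c\,\E\big[\chi|d|^2(\im u+\im m)\big].
\end{equation}

Let $P_j=(1+\ts_ju)\br_j^\top G'\br_j-u$ and $\varphi_j=\chi\bar d\,\ts_j/(u(1+\ts_ju))$. The identity $\tr Q'G'=N(1+zu)$ gives
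\[
\chi\bar d\,(z-f(u))=\frac1N\sum_{j>r}P_j\varphi_j .
\]
Gaussian integration by parts in $\br_j$ gives
\[
\E[P_j\varphi_j]=\frac1N\E\big[-\ts_j\,\br_j^\top G'^2\br_j\,\varphi_j+\br_j^\top G'\nabla_{\br_j}\varphi_j\big].
\]
Since $\nabla_{\br_j}u=-2N^{-1}\ts_jG'^2\br_j$, we have $\|\nabla_{\br_j}\varphi_j\|\le C\ts_j(N\eta)^{-1}\|G'\br_j\|$. On the support of $\chi$ we have $1\lesssim|u|^2\le\im u/\eta$, and so
\[
\sum_j\ts_j\|G'\br_j\|^2=N\bar u+zN\frac{\im u}\eta\le CN\frac{\im u}\eta .
\]
Therefore the left side of \eqref{loop1} is at most $C\,\E[\im u\,(\chi|d|(N\eta)^{-1}+(N\eta)^{-2})]$. We absorb the first term into the right side of \eqref{loop1} by the inequality of arithmetic and geometric means. With $x=(\E|d|^2)^{1/2}$, this leaves
\[
x^2\im m\le C(N\eta)^{-2}(\im m+x).
\]
By \eqref{mscale}, $\im m\ge c/(N\eta)$. Hence $x\le C/(N\eta)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-gauss}}

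For each window let $x_j=(\nu_j'-E_0)/\eta_0$ and $s_N(\zeta)=N\eta_0(u(E_0+\eta_0\zeta)-m(E_0))$. Then $s_N(\zeta)$ is a real constant plus $\sum_j(x_j-\zeta)^{-1}$. By \eqref{rep},
\begin{equation}\label{noise}
N\eta_0\big(F'(E_0+\eta_0\zeta)-m(E_0)I\big)=s_N(\zeta)I+\sum_j\frac{\bg_j\bg_j^\top-I}{x_j-\zeta}.
\end{equation}
By Lemma \ref{lem-sharp}, $s_N(\ii)$ is tight. By Proposition \ref{prop-KY}, the $x_j$ of the edge window converge in law to the $\fa_j$. Pass to a subsequence and a Skorokhod representation in which all these variables converge almost surely. In the window of a cluster we then have $x_1\to-\infty$.

In each window, $s_N$ converges locally uniformly on $\mathbb C_+$ to a Herglotz function $s$. The measure of $s$ is $\sum\delta_{\fa_j}$ at the edge and zero at a cluster. This determines $s$ up to a real affine function, which we now identify.

\emph{Clusters.} Write $\sigma$ for the limit of $\sigma_\cC$. The function $s$ is affine. By \eqref{mscale}, Lemma \ref{lem-sharp} and Fatou's lemma, $\E|s(\ii y)-\ii y/\sigma|^2\le C/y^2$. So $s(\zeta)=\zeta/\sigma$. In particular $\sum x_j^{-2}\to1/\sigma$, while $\max_jx_j^{-2}\to0$. Given the $x_j$, Lyapunov's theorem shows that the sum in \eqref{noise} converges to a real centered Gaussian matrix with covariance $\sigma^{-1}I\boxtimes I$.

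\emph{The edge.} In the same way, $\E|s(\ii y)-\sqrt{\ii y}|^2\le C/y^2$. So $s$ has no linear term, and $s(\ii n)-\sqrt{\ii n}\to0$ almost surely. It follows that the first limit in \eqref{airygreen} exists and equals $s$. Also
\[
\sum_j|x_j-\zeta|^{-2}=\frac{\im s_N(\zeta)}{\im\zeta}\longrightarrow\frac{\im s(\zeta)}{\im\zeta}=\sum_j|\fa_j-\zeta|^{-2}<\infty .
\]
Together with $x_j\to\fa_j$, this shows that $((x_j-\zeta)^{-1})_j$ converges in $\ell_2$. Hence the critical block of \eqref{noise} converges to $\fA(\zeta)$ in conditional mean square, and the whole matrix is tight.

The series for $\fA$ converges almost surely at $\zeta=\ii$, by Kolmogorov's theorem. It then converges locally uniformly off the poles, since the difference of the two series converges absolutely. The Airy$_1$ process has no fixed atoms, so \eqref{sandwich} gives $\cN'(t)\to\#\{\fa_j>t\}$.

\emph{Independence.} The blocks of different clusters and the critical block use disjoint coordinates of the $\bg_j$. They are therefore independent given the $\nu'_j$. The conditional limits of the cluster blocks are fixed laws. So these blocks are asymptotically independent of each other and of the variables at the edge. The limits do not depend on the subsequence, apart from the bounded parameters.

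\emph{Return to $\cZ$.} Put $\cZ'=N\eta_0(F'-mI)$. By \eqref{couple}, $\cZ$ is tight, and $\cZ'-\cZ=\oP(1)$ in the edge window. This proves (a). For $k,l\in\cC$ and $z=\theta_\cC+\ii\eta_\cC$, \eqref{couple} gives
\[
-\sigma_\cC\cZ'_{kl}=-\sigma_\cC\cZ_{kl}+\Theta_{kl}+T_{kl}+\oP(1),\qquad T_{kl}=N\eta_\cC\,\bv_k^\top V(ZZ^\top-I)V^\top\bv_l .
\]
Let $\mathsf v=(\bv_k^\top\bv_l)=I-\mathsf a$. The family $(T_{kl})$ is independent of $X$, and is asymptotically Gaussian with covariance $N\eta_\cC\eta_{\cC'}\,\mathsf v\boxtimes\mathsf v$. The family $(\Theta_{kl})$ is Gaussian with covariance $N\eta_\cC\eta_{\cC'}(\mathsf a\boxtimes\mathsf v+\mathsf v\boxtimes\mathsf a)$. It is asymptotically independent of all the $\cZ$ and $\cN$, by Proposition \ref{prop-comp} applied to Gaussian noise, for which $\mathcal E=o(1)$.

The characteristic functions of these two families are bounded away from zero on bounded sets, so we may divide by them. Thus the $-\sigma_\cC\cZ_{kl}$ are asymptotically Gaussian and independent of the variables in (a), with covariance
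\[
\sigma_\cC\,I\boxtimes I-N\eta_\cC\eta_{\cC'}(I\boxtimes I-\mathsf a\boxtimes\mathsf a)=\mathcal V^0 .
\]
This proves (b). \qed

\medskip
\emph{Finiteness of the $\mathfrak l_j$.} Given the $\fa_j$, the entries of $\im\fA(\ii y)-\im\mathfrak s(\ii y)I$ are centered with variance at most $C\im\mathfrak s(\ii y)/y$. So the smallest eigenvalue of $\im\fA(\ii y)$ tends to infinity in probability as $y\to\infty$. The function $\fA$ increases on $(\fa_1,\infty)$. For $y>\max\{\fa_1,0\}$,
\[
\fA(2y)-\fA(y)=\sum_j\frac{y\,\bg_j\bg_j^\top}{(2y-\fa_j)(y-\fa_j)}\succeq c\im\fA(\ii y).
\]
Hence the smallest eigenvalue of $\fA(t)$ tends to infinity almost surely. So $\mathfrak n(t)=0$ for large $t$, and $\fa_j\le\mathfrak l_j<\infty$.

\section{Large entries and large spectral parameters}

We prove Proposition \ref{prop-trunc}. Let $\mathcal T=\{(i,\mu):|x_{i\mu}|>\phi\}$. Let $X^s$ agree with $X$ outside $\mathcal T$. On $\mathcal T$, resample its entries independently from their conditional laws given $|x_{i\mu}|\le\phi$. Then $X^s$ has independent entries and is independent of $\mathcal T$. Center and rescale the entries of $X^s$ to variance $1/N$, and call the result $X^\circ$. Put
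\[
W=X-X^s,\qquad X^\sharp=X^\circ+W .
\]

\emph{Proof of (a).} The mean of $\xi^s_{i\mu}$ is $O(N^{-3/2+3\delta})$ and its variance is $1+O(N^{-1+2\delta})$. Bound the matrix of means by its Frobenius norm, and the effect of rescaling by \cite{Lat}. This gives $\|X-X^\sharp\|=\|X^s-X^\circ\|=\OP(N^{-1+3\delta})$. The other claims in (a), and Assumption \ref{A1} for $X^\circ$, follow from uniform integrability.

\emph{Proof of (b).} Each position belongs to $\mathcal T$ with probability $O(N^{-2+4\delta})$. So, with probability tending to one, $|\mathcal T|\le N^{5\delta}$ and no two elements of $\mathcal T$ share a row or a column. Assumption \ref{A1} gives $\max|x_{i\mu}|=\oP(1)$. Hence $\mathcal B=\sum W_{i\mu}\Delta^{i\mu}$ has norm $\oP(1)$. It is supported on the set $T$ of row and column indices that occur in $\mathcal T$.

Let $\cG=\cG(X^\circ)$, which is independent of $T$. At a test point or at $z_*$, Proposition \ref{prop-local}(c) shows that $\Upsilon_{TT}$ has squared Frobenius norm $\OP(N^{11\delta}\Psi^2)=\oP(1)$. So $\|\cG_{TT}\|\le C$ with probability tending to one. By \eqref{deriv}, for $0\le s\le1$,
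\begin{equation}\label{wood}
\cG(X^\circ+sW)=\cG-s\,\cG_{\cdot T}\,\mathcal B\,(I+s\cG_{TT}\mathcal B)^{-1}\cG_{T\cdot}.
\end{equation}
Averaging over $\mathcal T$ and using Proposition \ref{prop-local}(b), we find
\[
\E\|\cG_{kT}\|^2\le CN^{-1+4\delta}\,\E\|\cG_{k\cdot}\|^2\prec N^{4\delta}\Psi^2 .
\]
So $F$ changes by $\OP(N^{5\delta}\Psi^2)=\oP(\Psi)$.

By \eqref{osc}, on $\mathbb S_0$ the matrix $\cG_{TT}(z)$ is within $N^{5\delta-1/3+2\varepsilon}$, in norm, of a bounded matrix that does not depend on $z$. By \eqref{wood}, the same is true at $X^\circ+sW$, up to a constant factor. Then \eqref{dN} shows that the derivative of $\cN(t)$ in $s$ is $O(N^{10\delta-1/3+2\varepsilon})=o(1)$. This proves (b).

\emph{Proof of (c).} Choose $R$ so large that $\|Q\|\le R/4$ w.h.p.\ for the truncated and Gaussian ensembles below, also after changing one entry. On this event $\|\cG\|\le C$ on the circle $|z|=R$. Since $\|W\|=\oP(1)$, the bound $\|Q\|\le R/2$ for $X^\sharp$ follows. The arcs where $|\im z|<1/N$ contribute $O(1/N)$ to the integral. On the rest of the circle, \eqref{wood} and averaging over $\mathcal T$ show that passing from $X^\circ$ to $X^\sharp$ changes the integral by $\OP(N^{-1+4\delta})$. It therefore suffices to prove, for truncated $X$, that
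\begin{equation}\label{circle}
\E|\Upsilon_{kl}(z)|^2\le C/N\qquad(|z|=R,\ |\im z|\ge1/N).
\end{equation}

First let $X$ be Gaussian. W.h.p., $\|F-F'\|\le C\|L-I\|$. By \eqref{rep}, $\E\|F'-uI\|^2\le C/N$. Let $u_j=\br_j^\top(Q'-\ts_j\br_j\br_j^\top-z)^{-1}\br_j$. Then $\E|u_j-u|^2\le C/N$, and
\[
1+zu=\frac1N\sum_{j>r}\frac{\ts_ju_j}{1+\ts_ju_j}.
\]
For large $R$, w.h.p.\ $|u|\ge1/(2R)$ and $|u_j|,|u|,|m|\le4/R$. So $f(u)-z$ is $O(N^{-1/2})$ in $L^2$ on this event, and $|f(u)-f(m)|\ge|u-m|$. This proves \eqref{circle} for Gaussian $X$.

For general $X$, use the interpolation of Section \ref{sec-comp} with the function $g=|\Upsilon_{kl}|^2$. Two moments match, so
\[
\Big|\frac{\dd}{\dd\vartheta}\E g\Big|\le CN^{-3/2}\sum_{i\mu}\E|\partial^3_{i\mu}g|+CN^{-2}\sum_{i\mu}\E\sup|\partial_{i\mu}^4g| .
\]
Let $\alpha_i=\max_k|\cG_{ki}|$ and $\beta_\mu=\max_k|\cG_{k\mu}|$. W.h.p.\ $\|\cG\|\le C$, so $\|\alpha\|_2+\|\beta\|_2\le C$. By \eqref{deriv},
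\begin{gather*}
|\partial_{i\mu}\Upsilon_{kl}|\le C\alpha_i\beta_\mu,\qquad \sup|\partial_{i\mu}^n\Upsilon_{kl}|\le C(\alpha_i^2+\beta_\mu^2)\quad(1\le n\le4),\\
|\partial_{i\mu}^3\Upsilon_{kl}|\le C\alpha_i\beta_\mu+C(\alpha_i^2+\beta_\mu^2)|\cG_{i\mu}| .
\end{gather*}
Hence $\sum|\partial_{i\mu}^3g|\le C(N|\Upsilon_{kl}|+\sqrt N)$ and $\sum\sup|\partial_{i\mu}^4g|\le CN$. So $|\frac{\dd}{\dd\vartheta}\E g|\le C(\E g+N^{-1})$, and Gr\"onwall's inequality gives \eqref{circle}. \qed

\end{document}
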